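\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{An overdetermined problem for the heat trace.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\M{\mathbb M}
\def\E{\mathbb E}
\def\C{\mathcal C}
\def\HN{\mathcal H^{N-1}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
We study the open sets $\Omega\subset\R^N$ of finite volume which are critical, under a volume constraint, for the Dirichlet heat trace $\sum_k e^{-t\lambda_k(\Omega)}$. El Soufi and Ilias showed that a smooth bounded domain which is critical at all times is a ball. We prove that one time is enough, and that no smoothness is needed: if no point of $\partial\Omega$ has Lebesgue density one, then $\Omega$ is a finite union of equal balls. Without this condition the statement is false. The result extends to sums $\sum_kF(\lambda_k)$ with $F$ completely monotone. For Lipschitz domains it covers the spectral zeta function at every $s>N/2$.
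\end{abstract}

\section{Introduction}

The aim of this paper is a symmetry theorem for the heat trace
$$Z_t(\Omega)=\sum_{k\geq1}e^{-t\lambda_k},$$
where the $\lambda_k$ are the Dirichlet eigenvalues of the Laplacian in $\Omega\subset\R^N$. Let $(\phi_k)$ be a corresponding orthonormal basis of eigenfunctions. A smooth $\Omega$ is critical for $Z_t$ among sets of the same volume exactly when, for some constant $c$,
\begin{equation}\label{over}
\left\{\begin{array}{ll}
\Delta\phi_k+\lambda_k\phi_k=0&\mbox{in }\Omega,\\
\phi_k=0&\mbox{on }\partial\Omega,\\
\sum_k e^{-t\lambda_k}(\partial_{\vec n}\phi_k)^2=c&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Criticality itself makes sense for every open set of finite volume. We show that if it holds for one $t>0$, and $\Omega$ contains all its points of density one, then
$$\Omega\quad\mbox{is a finite union of balls of the same radius.}$$

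Problem (\ref{over}) sits between two classical theorems. As $t\to\infty$ only the first eigenfunction survives, and one finds the problem solved by Serrin \cite{Se} with moving planes. As $t\to0$ the first nonconstant term in the boundary condition is the mean curvature, and one finds Alexandrov's soap bubble theorem.

Luttinger \cite{Lu} proved that the ball maximizes $Z_t$ at fixed volume for every $t$. Critical domains were studied by El Soufi and Ilias \cite{EI}. They derived the boundary condition, and deduced from the small time expansion and Alexandrov's theorem that a smooth domain which is critical \emph{at all times} is a ball. Savo \cite{Sa} classified the smooth domains which are critical at all times for the heat content. Cavallina and Pinamonti \cite{CP} obtained rigidity when the heat flux is constant on the boundary along an infinite sequence of times. These arguments give no information on a single time. As far as we know, whether (\ref{over}) for one $t$ characterizes the ball was open even for smooth domains, and so was the same question for one value of the zeta function. For a single exit time moment, which is governed by finitely many positive functions, rigidity of smooth domains is due to McDonald \cite{McD}. In (\ref{over}) there are infinitely many unknowns and, in a domain, all but the first change sign.

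The two limiting theorems have been extended to rough sets. Delgadino and Maggi \cite{DM} did this for Alexandrov's theorem. For Serrin's torsion problem, Figalli and Zhang \cite{FZ} treat sets of finite perimeter with a uniform upper bound on the density of the perimeter; see also \cite{DZ,DR} for Lipschitz domains. Zhang \cite{Zh} showed that, for the distributional form of the boundary condition, this bound cannot simply be dropped. Here we assume neither finite perimeter nor any uniform density bound. They are consequences of criticality.

Let us describe the proof. The heat trace is the measure of the Brownian loops contained in $\Omega$. We slide each loop in a fixed direction, forwards and backwards, until it touches $\partial\Omega$. The two points of contact define two measures on $\partial\Omega$, and their difference is the first variation of $Z_t$ (Proposition \ref{had}). Each contact point is the end of a chord of $\Omega$. If $\Omega$ is critical, the midpoints of the two chords have the same average. On the other hand, log-concavity of the Wiener measure gives a strict inequality between these averages, unless all the chords met by a loop have the same midpoint (Lemma \ref{corr}). This forces symmetry.

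Moving chords towards a hyperplane and using concavity is the idea behind the inequality of Brascamp, Lieb and Luttinger \cite{BLL}. Its use in overdetermined problems, through Brock's continuous symmetrization, goes back to \cite{CH,BH}. Boundary terms carried by paths which touch a barrier once appear, for regular barriers, in \cite{Ha,FI}.

To know that the two measures are finite we need an a priori estimate. For this we regard the sequence of eigenfunctions as a solution of a vectorial Bernoulli problem and use the monotonicity formula of Weiss \cite{We}, as is done in \cite{MTV} for minimizers of finite sums of eigenvalues. For non minimizing solutions of Bernoulli problems we refer to \cite{KW,DHN}. We prove all the estimates that we need.

Section 2 contains the statements. In Section 3 we collect some known facts and prove the a priori estimate. Section 4 contains the proof of the main theorem, followed by those of the two results on loops.

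\section{The main result}

Throughout, $N\geq2$, $\Omega$ is a nonempty open subset of $\R^N$ of finite volume, and $\lambda_k=\lambda_k(\Omega)$ are the eigenvalues of $-\Delta$ on $H^1_0(\Omega)$. We fix a nonzero positive measure $\sigma$ on $(0,\infty)$ such that
$$F(\lambda):=\int_0^\infty e^{-t\lambda}\,d\sigma(t)<\infty\ \mbox{ for all }\lambda>0,\qquad \int_0^1t^{-N/2}\,d\sigma(t)<\infty,$$
and we set
$$J(\Omega)=\sum_kF(\lambda_k)=\int_0^\infty Z_t(\Omega)\,d\sigma(t).$$
This is finite, since $Z_t(\Omega)\leq|\Omega|(4\pi t)^{-N/2}$ and $Z_t(\Omega)$ decays exponentially. A Dirac mass gives the heat trace, and $d\sigma=t^{s-1}dt/\Gamma(s)$ gives $\zeta_\Omega(s)=\sum_k\lambda_k^{-s}$ for $s>N/2$.

For $V\in C_c^\infty(\R^N;\R^N)$ put $\Omega_\eps=(I+\eps V)(\Omega)$. The derivative
$$\delta J(\Omega;V)=\frac{d}{d\eps}J(\Omega_\eps)\Big|_{\eps=0}$$
always exists and is linear in $V$ (Proposition \ref{var}). We say that $\Omega$ is \emph{critical} if it vanishes whenever $\int_\Omega\dv V=0$. Equivalently, for some constant $c$,
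\begin{equation}\label{crit}
\delta J(\Omega;V)=c\int_\Omega\dv V\qquad\mbox{for all }V\in C_c^\infty(\R^N;\R^N).
\end{equation}
We deal with two cases.
\begin{itemize}
\item[{\bf Case 1}] $\int_0^1t^{-1-N/2}\,d\sigma(t)<\infty$, and
\begin{equation}\label{H}
\liminf_{r\to0}\frac{|\Omega\cap B_r(x)|}{|B_r|}<1\qquad\mbox{for every }x\in\partial\Omega.
\end{equation}
\item[{\bf Case 2}] $\Omega$ is bounded and has Lipschitz boundary.
\end{itemize}
Note that (\ref{H}) also holds in Case 2.

\begin{theo}\label{main}
In both cases, $\Omega$ is critical for $J$ if and only if it is a finite union of balls with the same radius and disjoint closures.
\end{theo}

\begin{rema}\label{sharp}
Condition (\ref{H}) cannot be removed. Let $\Omega^r=B_1\setminus\partial B_r$ and $j(r)=J(\Omega^r)$ for $0<r<1$. Then $j(r)<J(B_1)$, and $j(r)\to J(B_1)$ as $r\to0$ and as $r\to1$. So $j$ has an interior minimum. By Hadamard's formula (\ref{hadsmooth}) and rotational symmetry, there are constants $q_1,q_2$ such that
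$$\delta J(\Omega^r;V)=q_1\int_{\partial B_1}V\cdot x+q_2\int_{\partial B_r}V\cdot x.$$
At the minimum $q_2=0$, so $\Omega^r$ is critical. One of its components is an annulus.
\end{rema}

For connected sets, Theorem \ref{main} gives the following.

\begin{cor}
A domain of finite volume which satisfies (\ref{H}) and is critical for $Z_t$ at one time $t>0$, or for $\zeta_\Omega(s)$ at one $s>1+N/2$, is a ball. A bounded Lipschitz domain which is critical for $\zeta_\Omega(s)$ at one $s>N/2$ is a ball. In particular, a smooth bounded domain in which (\ref{over}) holds for one $t>0$ is a ball.
\end{cor}

\section{Preliminary results: first variation and a priori estimates.}

We first fix some notation. The eigenfunctions are bounded, and we extend them by zero outside $\Omega$. The heat kernel $p_t(x,y)=\sum_ke^{-t\lambda_k}\phi_k(x)\phi_k(y)$ satisfies $0\leq p_t\leq(4\pi t)^{-N/2}$. It is positive when $x$ and $y$ lie in the same component of $\Omega$. Define a map with values in $\ell^2$ and two scalar functions by
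$$U=\big(|F'(\lambda_k)|^{1/2}\phi_k\big)_{k\geq1},\qquad \rho=|U|,\qquad G=\sum_k\lambda_k|F'(\lambda_k)|\phi_k^2.$$
We have $\lambda|F'(\lambda/2)|\leq CF(\lambda/4)$ and $\sum_kF(\lambda_k/4)=J(2\Omega)<\infty$. Therefore $\int|\nabla U|^2=\int G<\infty$, and $\rho\in H^1(\R^N)$ with $|\nabla\rho|\leq|\nabla U|$. Although the components of $U$ change sign,
\begin{equation}\label{pos}
U(x)\cdot U(y)=\int_0^\infty t\,p_t(x,y)\,d\sigma(t)\geq0.
\end{equation}
We write $\omega_N=|B_1|$ and $d(x)={\rm dist}(x,\R^N\setminus\Omega)$. The function $d$ is bounded because $|\Omega|<\infty$.

The next four propositions are classical.

\begin{prop}\label{var}
For every open set of finite volume, summing over repeated indices,
\begin{equation}\label{inner}
\delta J(\Omega;V)=\int 2\,\partial_iU\cdot\partial_lU\,\partial_iV_l-(|\nabla U|^2-G)\dv V.
\end{equation}
If $\Omega$ is smooth and bounded,
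\begin{equation}\label{hadsmooth}
\delta J(\Omega;V)=\int_{\partial\Omega}|\nabla U|^2\,V\cdot\vec n.
\end{equation}
\end{prop}
We recall the argument. After a change of variables, the eigenvalue problem in $\Omega_\eps$ is given by two quadratic forms on $H^1_0(\Omega)$ which are analytic in $\eps$. By \cite[Chapter VII]{Ka}, the eigenvalues issuing from a given eigenvalue $\lambda$ form analytic branches. The sum of their derivatives at $0$ is
$$\sum_{\lambda_k=\lambda}\int(|\nabla\phi_k|^2-\lambda\phi_k^2)\dv V-2\,\partial_i\phi_k\,\partial_l\phi_k\,\partial_iV_l.$$
The min-max principle gives $|\lambda_k(\Omega_\eps)-\lambda_k|\leq C|\eps|\lambda_k$, so (\ref{inner}) follows by dominated convergence. Formula (\ref{hadsmooth}) is obtained by applying Rellich's identity to each term.

Taking $V=x\zeta(x/R)$ in (\ref{crit}), with $\zeta$ a cutoff function and $R\to\infty$, we find $cN|\Omega|=2\int|\nabla U|^2$. Hence $c>0$.

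Let $\T=\R/\mathbb Z$, and let $X$ be a standard Brownian bridge in $\R^N$, viewed as a random function on $\T$ with $X(0)=0$. We denote by $\M$ the image of the measure $(4\pi t)^{-N/2}d\sigma(t)\,dx\,d\mathbb P(X)$ under the map
$$(t,x,X)\mapsto\gamma=x+\sqrt{2t}\,X.$$
The bridge representation of the heat kernel yields the following.

\begin{prop}\label{FK}{\rm\cite[Chapter 1]{Sz}}
For every open set $\Omega$ of finite volume, $J(\Omega)=\M(\gamma\subset\Omega)$. On the event $\{\gamma\subset\Omega\}$ the pair $(\gamma(0),\gamma(1/2))$ has density $\int p_{t/2}(x,y)^2\,d\sigma(t)$.
\end{prop}

\begin{prop}\label{PB}{\rm\cite{Pr,Bo}}
Marginals of log-concave functions on Euclidean spaces are log-concave. A Gaussian measure $P$ on a separable Banach space satisfies $P((1-\tau)A+\tau B)\geq P(A)^{1-\tau}P(B)^\tau$ for open sets $A,B$ and $0<\tau<1$.
\end{prop}

\begin{prop}\label{BV}{\rm\cite[Theorems 3.59, 3.61, 3.103, 3.108]{AFP}}
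Let $\Omega$ be bounded and of finite perimeter. Its reduced boundary $\partial^*\Omega$ is rectifiable, and at $\HN$-almost every other point $\Omega$ has density $0$ or $1$. On almost every line of a given direction, $\chi_\Omega$ has bounded variation and its jump points are the points of $\partial^*\Omega$ on that line. Their number is integrable over the set of lines.
\end{prop}

We can now state the a priori estimate. For $x\in\partial\Omega$ let
$$A(x,r,\eps)=\overline{B_{2r}(x)}\cap\{d\leq\eps\}.$$

\begin{theo}\label{apriori}
Let $\Omega$ be critical, in Case 1 or in Case 2. Then $\Omega$ is bounded and has positive lower density at every boundary point. Moreover there are $C$ and $r_0>0$ such that, for $x\in\partial\Omega$ and $r\leq r_0$,
\begin{equation}\label{layer}
\limsup_{\eps\to0^+}\frac{J(\Omega)-J(\Omega\setminus A(x,r,\eps))}{\eps}\leq Cr^{N-1}.
\end{equation}
\end{theo}

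\noindent{\em Proof of Theorem \ref{apriori} in Case 2.} Only (\ref{layer}) needs a proof. There are $r_0$ and $\Lambda$ such that, in suitable coordinates, $\Omega$ coincides in $B_{5r_0}(x)$ with the subgraph of a $\Lambda$-Lipschitz function. Choose
\begin{equation}\label{cut}
\zeta\in C_c^\infty(B_{4r}(x)),\quad 0\leq\zeta\leq1,\quad \zeta=1\mbox{ in }B_{3r}(x),\quad|\nabla\zeta|\leq C/r,
\end{equation}
and $V=-(1+\Lambda)\zeta e_N$. For small $\eps>0$ we have $\Omega_\eps\subset\Omega\setminus A(x,r,\eps)$. Since $J$ increases with the set, the left hand side of (\ref{layer}) is at most
$$-\delta J(\Omega;V)=c(1+\Lambda)\int_\Omega\partial_N\zeta\leq Cr^{N-1}.$$

\medskip
\noindent{\em Proof of Theorem \ref{apriori} in Case 1.} Constants may depend on $\Omega$ and $\sigma$, but not on the points or radii considered. We have
$$\lambda^2te^{-t\lambda}\leq Ct^{-1}e^{-3t\lambda/4},\qquad F(\lambda)^2\leq|F'(\lambda)|\int_0^\infty t^{-1}e^{-t\lambda}\,d\sigma.$$
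With the bound on $p_{t/2}$, these give
$$\sum_k\Big(\lambda_k^2|F'(\lambda_k)|+\frac{F(\lambda_k)^2}{|F'(\lambda_k)|}\Big)\phi_k^2\leq C\int_0^\infty t^{-1-N/2}e^{-t\lambda_1/4}\,d\sigma=:M^2<\infty.$$
Hence $\rho\leq M/\lambda_1$ and, using the Cauchy--Schwarz inequality,
\begin{equation}\label{bounds}
|\Delta U|\leq M\ \mbox{ in }\Omega,\qquad G\leq M\rho,\qquad\sum_kF(\lambda_k)\phi_k^2\leq M\rho.
\end{equation}
Interior estimates, applied to $U\cdot\xi$ for all unit vectors $\xi\in\ell^2$, show that $U\in C^{1,1/2}_{loc}(\Omega;\ell^2)$.

Testing the equation of $\phi_k$ with $\zeta\phi_k$, where $\zeta\in H^1(\R^N)\cap L^\infty$, and summing, we get
\begin{equation}\label{energy}
\int(|\nabla U|^2-G)\zeta=-\int\rho\nabla\rho\cdot\nabla\zeta.
\end{equation}
Let $\rho_\delta=(\rho^2+\delta^2)^{1/2}$. Replacing $\zeta$ by $\zeta/\rho_\delta$, we obtain, as distributions in $\R^N$,
\begin{equation}\label{sub}
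\Delta\rho_\delta\geq\delta^2\rho_\delta^{-3}|\nabla\rho|^2-M,\qquad\mbox{and hence}\qquad\Delta\rho\geq-M.
\end{equation}

\medskip
{\bf Step 1. The monotonicity formula.} For $x\in\R^N$ and $r>0$ let
$$H(x,r)=r^{-N-1}\int_{\partial B_r(x)}\rho^2,\qquad\theta(x,r)=r^{-N}|\Omega\cap B_r(x)|,$$
$$W(x,r)=r^{-N}\int_{B_r(x)}(|\nabla U|^2-G)+c\,\theta(x,r)-H(x,r).$$
These functions are continuous in $x$ and locally absolutely continuous in $r$. Primes denote derivatives in $r$, and $U_r$ is the radial derivative about $x$. By (\ref{energy}), $\int_{\partial B_r}U\cdot U_r=\int_{B_r}(|\nabla U|^2-G)$ for almost every $r$, so
\begin{equation}\label{Hprime}
rH'=2(W-c\,\theta).
\end{equation}
Put $\mathcal E=|\nabla U|^2-G+c\chi_\Omega$. Radial fields in (\ref{crit}) and (\ref{inner}) give, for almost every $r$,
$$\int_{B_r}(N\mathcal E-2|\nabla U|^2)=r\int_{\partial B_r}(\mathcal E-2|U_r|^2).$$
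Combining these identities,
\begin{equation}\label{Wprime}
W'=2r^{-N}\int_{\partial B_r}\Big|U_r-\frac Ur\Big|^2-2r^{-N-1}\int_{B_r}G.
\end{equation}
Since $G\leq M\rho$ and $\Delta\rho\geq-M$, the last term is bounded in absolute value by $C(\sqrt H+r)$.

Let $E$ be the set of $x$ such that $r^{-N}\int_{B_r(x)}(|\nabla U|^2+\chi_\Omega)\to0$ as $r\to0$. It contains almost every point outside $\Omega$. Therefore $\partial\Omega\subset\overline E$, by (\ref{H}).

Let $x\in E$. For small $r$, $\rho$ vanishes on half of $B_r(x)$. The Poincar\'e and trace inequalities give $H\to0$, and then $W\to0$, as $r\to0$. In particular $S=\int_0^1\sqrt H\,dr$ is finite, and (\ref{Wprime}) gives $W\geq-C(1+S)$ on $(0,1]$. Since $H(x,1)\leq C$, (\ref{Hprime}) yields
$$H(x,r)\leq C(1+S)(1+|\log r|),\qquad 0<r\leq1.$$
Thus $S\leq C\sqrt{1+S}$, so $S\leq C$ uniformly in $x\in E$. By continuity, $H(x,r)\leq C(1+|\log r|)$ for all $x\in\overline E$.

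Hence there is $C_1$ such that $\widetilde W=W+C_1\sqrt r$ satisfies, for $x\in\overline E$ and $r\leq1$,
\begin{equation}\label{mono}
\widetilde W'\geq2r^{-N}\int_{\partial B_r(x)}\Big|U_r-\frac Ur\Big|^2,\qquad\widetilde W\geq0.
\end{equation}
The second inequality holds on $E$ because $\widetilde W(x,0^+)=0$ there, and on $\overline E$ by continuity.

\medskip
{\bf Step 2. Points touched by an interior ball.} We claim that there is $C_2$ such that
\begin{equation}\label{slope}
\liminf_{r\to0}H(x_0,r)\leq C_2
\end{equation}
whenever $x_0\in\partial\Omega$ lies on the boundary of a ball contained in $\Omega$.

Take $x_0=0$, with $e_N$ the inner normal to the ball, and let $\R^N_+=\{y_N>0\}$. By (\ref{H}) there are $r_j\to0$ with $\lim\theta(0,r_j)<\omega_N$. We may assume $H_j:=H(0,r_j)\geq1$, since otherwise (\ref{slope}) holds with $C_2=1$. Define
$$U_j(y)=\frac{U(r_jy)}{r_j\sqrt{H_j}},\qquad\rho_j=|U_j|,\qquad G_j(y)=\frac{G(r_jy)}{H_j}.$$
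Then $\int_{\partial B_1}\rho_j^2=1$, $\Delta\rho_j\geq-Mr_j$ and $G_j\leq Mr_j\rho_j$. By (\ref{mono}),
$$\int_0^1r\,\Big\|\frac{d}{dr}\frac{U(r\,\cdot)}r\Big\|^2_{L^2(\partial B_1)}dr<\infty,$$
so the Cauchy--Schwarz inequality gives
\begin{equation}\label{homog}
\|s^{-1}U_j(s\,\cdot)-U_j\|_{L^2(\partial B_1)}\to0\qquad\mbox{for every }s>0.
\end{equation}
It follows that $\rho_j$ is locally uniformly bounded. By (\ref{energy}), $|\nabla U_j|$ is bounded in $L^2_{loc}$. Along a subsequence, $\rho_j\to\rho_\infty$ weakly in $H^1_{loc}$, almost everywhere, and strongly in $L^2$ on balls and spheres. The limit is nonnegative, subharmonic and homogeneous of degree one, and $\int_{\partial B_1}\rho_\infty^2=1$.

Every compact subset of $\R^N_+$ is eventually contained in $\Omega/r_j$, where $|\Delta U_j|\leq Mr_j$. So $U_j$ is bounded in $C^{1,1/2}_{loc}(\R^N_+;\ell^2)$. Along a further subsequence, the scalar kernels $K_j(y,z)=U_j(y)\cdot U_j(z)$ converge locally uniformly in $\R^N_+\times\R^N_+$, together with their first derivatives and $\nabla_y\nabla_zK_j$. By (\ref{pos}) and (\ref{homog}), the limit is nonnegative, and it is harmonic and homogeneous of degree one in each variable. A nonnegative harmonic function of degree one in $\R^N_+$ is a multiple of $y_N$. Hence the limit is $\kappa^2y_Nz_N$ for some $\kappa\geq0$, and
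\begin{equation}\label{upper}
\rho_\infty=\kappa y_N,\qquad\partial_iU_j\cdot\partial_lU_j\to\kappa^2\delta_{iN}\delta_{lN}\quad\mbox{locally uniformly in }\R^N_+.
\end{equation}

The restriction $g$ of $\rho_\infty$ to the lower unit hemisphere therefore has zero trace on the equator. Subharmonicity gives $\int|\nabla g|^2\leq(N-1)\int g^2$. Since $N-1$ is the first Dirichlet eigenvalue of the hemisphere, $g=\kappa'|y_N|$ with $\kappa'\geq0$. If $\kappa'>0$, almost every point of $B_1$ belongs to $\Omega/r_j$ for large $j$. Then $\theta(0,r_j)\to\omega_N$, contrary to the choice of $r_j$. Thus $\rho_\infty=\kappa y_N^+$, and the normalization gives $\kappa^2=2/\omega_N$.

By (\ref{energy}), for $\zeta\in C_c^\infty(\R^N)$,
$$\int|\nabla U_j|^2\zeta\to\frac12\int\rho_\infty^2\Delta\zeta=\kappa^2\int_{\R^N_+}\zeta.$$
So no energy remains outside $\R^N_+$, and (\ref{upper}) improves to
$$\partial_iU_j\cdot\partial_lU_j\to\kappa^2\delta_{iN}\delta_{lN}\chi_{\R^N_+}\qquad\mbox{in }L^1_{loc}(\R^N).$$
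We now take $V(x)=\zeta(x/r_j)e_N$ in (\ref{crit}) and (\ref{inner}), and obtain
$$\frac c{H_j}\int_{\Omega/r_j}\partial_N\zeta\ \to\ \kappa^2\int_{\R^N_+}\partial_N\zeta=-\frac2{\omega_N}\int_{\{y_N=0\}}\zeta.$$
For a fixed $\zeta\geq0$ with $\zeta(0)>0$, this bounds $\limsup H_j$ by a constant depending only on $N$ and $c$. This proves (\ref{slope}).

\medskip
{\bf Step 3. Linear growth.} We prove by the usual barrier argument that
\begin{equation}\label{lip}
\rho\leq Cd\qquad\mbox{in }\R^N.
\end{equation}
Let $x\in\Omega$, $R=d(x)$, $B=B_R(x)$ and $x_0\in\partial B\cap\partial\Omega$. The function $v=U\cdot U(x)/\rho(x)$ satisfies $0\leq v\leq\rho$, $v(x)=\rho(x)$ and $|\Delta v|\leq M$ in $B$. Write $v=h+q$, with $h$ harmonic in $B$ and $q=0$ on $\partial B$. Then $|q(y)|\leq MR(R-|y-x|)$ and $h\geq0$. Harnack's inequality for $h$ gives
$$\rho(y)\geq v(y)\geq k\,(R-|y-x|)\ \mbox{ in }B,\qquad k=2^{1-N}\frac{\rho(x)}R-2MR.$$
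If $k>0$, then $\liminf_{r\to0}H(x_0,r)\geq k^2\omega_N/2$. So $k\leq C$ by (\ref{slope}), and (\ref{lip}) follows since $R$ is bounded. In particular $\rho$ is continuous in $\R^N$.

\medskip
{\bf Step 4. Lower density.} Let $x_0$ be as in Step 2. By (\ref{lip}), $H(x_0,\cdot)$ is bounded. By (\ref{Hprime}), so is $\int_r^1(W-c\theta)\,ds/s$. The limit $W(x_0,0^+)$ exists by (\ref{mono}), and $\liminf_{r\to0}\theta(x_0,r)\geq\omega_N/2$. Therefore $W(x_0,0^+)\geq c\,\omega_N/2$.

Such points $x_0$ are dense in $\partial\Omega$. By monotonicity in $r$ and continuity in $x$,
$$\widetilde W(x,r)\geq c\,\omega_N/2\qquad\mbox{for all }x\in\partial\Omega,\ r\leq1.$$
On the other hand, (\ref{energy}) and (\ref{lip}) give $\int_{B_r(x)}|\nabla U|^2\leq C|\Omega\cap B_{2r}(x)|$, so that $W(x,r)\leq C\theta(x,2r)$. Hence $\theta(x,2r)\geq1/C$ for all $x\in\partial\Omega$ and all $r$ below some $r_0\leq1$. Since $|\Omega|<\infty$, it follows that $\partial\Omega$ is bounded. As $d$ is bounded, so is $\Omega$.

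\medskip
{\bf Step 5. Proof of (\ref{layer}).} Let $\delta=C\eps$, with $C$ as in (\ref{lip}), and assume $\delta\leq r$. Take $\zeta$ as in (\ref{cut}) and a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,2]$ and $\psi=0$ on $[3,\infty)$. The function
$$\eta=1-\zeta\,\psi(\rho/\delta)$$
vanishes in a neighborhood of the compact set $A(x,r,\eps)$. Hence $\eta\phi_k\in H^1_0(\Omega')$, where $\Omega'=\Omega\setminus A(x,r,\eps)$.

Let $(\lambda_j',\phi_j')$ be the eigenpairs of $\Omega'$ and $c_{jk}=\int\eta\phi_k\phi_j'$. Then
$$\sum_kc_{jk}^2\leq1,\qquad\sum_jc_{jk}^2=\int\eta^2\phi_k^2,\qquad\sum_j(\lambda_j'-\lambda_k)c_{jk}^2=\int\phi_k^2|\nabla\eta|^2.$$
The last identity comes from testing the equation of $\phi_k$ with $\eta^2\phi_k$. By convexity of $F$,
$$J(\Omega')\geq\sum_{j,k}F(\lambda_j')c_{jk}^2\geq\sum_k\Big(F(\lambda_k)\int\eta^2\phi_k^2-|F'(\lambda_k)|\int\phi_k^2|\nabla\eta|^2\Big).$$
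Using (\ref{bounds}), we deduce
\begin{align*}
J(\Omega)-J(\Omega')&\leq M\int(1-\eta^2)\rho+\int\rho^2|\nabla\eta|^2\\
&\leq C\delta r^N+C\delta^2r^{N-2}+C\int_{B_{4r}(x)\cap\{\rho<3\delta\}}|\nabla\rho|^2.
\end{align*}
Finally, test the first inequality in (\ref{sub}) with a cutoff function equal to $1$ in $B_{4r}(x)$ and supported in $B_{5r}(x)$. Since $\rho_\delta\leq Cr$ there, the last integral is at most $C\delta r^{N-1}$. This gives (\ref{layer}) and completes the proof of Theorem \ref{apriori}.

\section{Proofs of the main results}

The proof of Theorem \ref{main} rests on two results about loops. The first one is one-dimensional.

A \emph{corridor} is a nonempty set
$$\C=\{\xi\in C(\T):\ a<\xi<b\mbox{ on }\T\},$$
where $a$ and $b$ are bounded, $a$ is upper semicontinuous and $b$ is lower semicontinuous. It is open and convex. Its \emph{midline} is $m=(a+b)/2$. Let $w$ be a positive multiple of a real Brownian bridge, and set
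$$\alpha=\max_{\T}(a-w),\qquad\beta=\min_{\T}(b-w).$$
For $x\in\R$, we have $x+w\in\C$ if and only if $\alpha<x<\beta$.

\begin{lemme}\label{corr}
Almost surely, $\alpha$ is attained at a single time $s^-$, $\beta$ is attained at a single time $s^+$, and $\alpha\neq\beta$. Moreover
$$\E\big[(m(s^-)-m(s^+))\,\chi_{\{\alpha<\beta\}}\big]\geq0,$$
with equality only if $m$ is constant.
\end{lemme}

Now let $\Omega$ be any bounded open set and $e$ a unit vector. Choose coordinates $x=(x_1,x')$ with $e=e_1$. A \emph{chord} is a component of the intersection of $\Omega$ with a line of direction $e$. We denote the chord through $x\in\Omega$ by $(a(x),b(x))\times\{x'\}$, and put $m(x)=(a(x)+b(x))/2$. Since $\Omega$ is open, $a$ is upper semicontinuous and $b$ is lower semicontinuous.

A loop $\gamma=(\gamma_1,\gamma')\subset\Omega$ thus determines a corridor, with barriers $a\circ\gamma$ and $b\circ\gamma$. It consists of the $\xi$ such that $(\xi(s),\gamma'(s))$ lies on the same chord as $\gamma(s)$ for all $s$. For fixed $\gamma'$ these corridors form a partition of $\{\xi:(\xi,\gamma')\subset\Omega\}$. They are countably many, because $C(\T)$ is separable.

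The loop can slide inside $\Omega$, forwards and backwards, by the positive distances
$$\ell^+(\gamma)=\min_\T(b\circ\gamma-\gamma_1),\qquad\ell^-(\gamma)=\min_\T(\gamma_1-a\circ\gamma).$$
We set
$$L=\ell^++\ell^-,\qquad d\pi=L^{-1}\chi_{\{\gamma\subset\Omega\}}\,d\M.$$
Write $\gamma_1=x_1+w$ with $w=\sqrt{2t}\,X_1$, and let $d\M'=(4\pi t)^{-N/2}d\sigma(t)\,dx'\,d\mathbb P(X')$. Given $\gamma'$, a corridor and $w$, the variable $x_1$ ranges over $(\alpha,\beta)$, and
\begin{equation}\label{unif}
L=\beta-\alpha,\qquad\ell^+=\beta-x_1,\qquad\ell^-=x_1-\alpha.
\end{equation}
Let $\Psi$ be a nonnegative or $\pi$-integrable function which does not change when the loop slides inside $\Omega$. Integrating first in $x_1$, we get
\begin{equation}\label{dis}
\int\Psi\,d\pi=\int\sum_{\C}\E\big[\Psi\,\chi_{\{\alpha<\beta\}}\big]\,d\M',
\end{equation}
where the sum is over the corridors associated with $\gamma'$.

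By Lemma \ref{corr}, for almost every loop the minima defining $\ell^\pm$ are attained at unique times $s^\pm$. These are Borel functions of $\gamma$, since the minimum over any closed arc is lower semicontinuous in $\gamma$. The points of contact
$$P^+=\big(b(\gamma(s^+)),\gamma'(s^+)\big),\qquad P^-=\big(a(\gamma(s^-)),\gamma'(s^-)\big)$$
belong to $\partial\Omega$. The first is the right end of a chord and the second is the left end of a chord. Let $\mu^\pm$ be the image of $\pi$ under $P^\pm$.

\begin{prop}\label{had}
Let $\Omega$ be a bounded open set for which $\pi$ is finite. Then
$$\delta J(\Omega;\zeta e)=\int\zeta\,d\mu^+-\int\zeta\,d\mu^-\qquad\mbox{for all }\zeta\in C_c^\infty(\R^N).$$
\end{prop}

Both results are proved at the end of the section. We first deduce the theorem from them.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} On the boundary of a ball of radius $R$, the function $|\nabla U|^2$ is a constant $Q(R)$, by symmetry. So (\ref{hadsmooth}) shows that a finite union of equal balls with disjoint closures is critical.

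Conversely, let $\Omega$ be critical. By Theorem \ref{apriori} it is bounded, and the construction above applies in every direction. We prove four statements.

\medskip
{\bf Step 1} The measures $\mu^\pm$ are finite and vanish on $\HN$-null sets.

{\bf Step 2} For almost every direction $e$, and all bounded Borel functions $\zeta$,
\begin{equation}\label{count}
\int\zeta\,d\mu^+=c\int\sum\zeta(b,x')\,dx',\qquad\int\zeta\,d\mu^-=c\int\sum\zeta(a,x')\,dx',
\end{equation}
where the sums are over the chords $(a,b)\times\{x'\}$.

{\bf Step 3} Every component of $\Omega$ is a ball.

{\bf Step 4} These balls have the same radius.

\medskip
The theorem follows. There are finitely many balls because $|\Omega|<\infty$, and a point of tangency between two of them would violate (\ref{H}).

\bigskip
{\bf Proof of Step 1.} Let $x\in\partial\Omega$ and $\eps<r\leq r_0$. If $\ell^+(\gamma)<\eps$ and $P^+\in B_r(x)$, then $\gamma(s^+)\in A(x,r,\eps)$. By (\ref{unif}) and Proposition \ref{FK},
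\begin{align*}
\int_{\{P^+\in B_r(x)\}}\min(\eps,L)\,d\pi&=\M\big(\gamma\subset\Omega,\ \ell^+<\eps,\ P^+\in B_r(x)\big)\\
&\leq J(\Omega)-J(\Omega\setminus A(x,r,\eps)).
\end{align*}
Divide by $\eps$ and let $\eps\to0$. Monotone convergence and (\ref{layer}) give $\mu^+(B_r(x))\leq Cr^{N-1}$. The same bound holds for $\mu^-$. Since both measures are carried by the compact set $\partial\Omega$, Step 1 follows. In particular $\pi$ is finite.

\bigskip
{\bf Proof of Step 2.} By Proposition \ref{had} and (\ref{crit}),
\begin{equation}\label{bal}
\int\zeta\,d\mu^+-\int\zeta\,d\mu^-=c\int_\Omega\partial_e\zeta\qquad\mbox{for all }\zeta\in C_c^\infty(\R^N).
\end{equation}
This holds in every direction and $c>0$, so $\Omega$ has finite perimeter. No point of $\partial\Omega$ has density $1$, by (\ref{H}), or density $0$, by Theorem \ref{apriori}. Hence $\HN(\partial\Omega\setminus\partial^*\Omega)=0$, by Proposition \ref{BV}.

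By Fubini's theorem, almost every $e$ satisfies $\vec n\cdot e\neq0$ at $\HN$-almost every point of $\partial^*\Omega$. Fix such a direction. By Proposition \ref{BV}, for $x'$ outside a Borel null set, the line through $x'$ meets $\partial\Omega$ in finitely many points, and $\chi_\Omega$ jumps at each of them. We call these lines \emph{good}. The chords on a good line have disjoint closures.

By the area formula, $|\vec n\cdot e|$ has integral zero over the part of $\partial^*\Omega$ lying on the other lines. That part is therefore $\HN$-null. By Step 1, $\mu^+$ is carried by the right ends of the chords on good lines, and $\mu^-$ by their left ends. These two sets are disjoint. Now
$$\int_\Omega\partial_e\zeta=\int\sum\zeta(b,x')\,dx'-\int\sum\zeta(a,x')\,dx',$$
and the two terms on the right define finite measures carried by the same two sets. So (\ref{count}) follows from (\ref{bal}) and the uniqueness of the Jordan decomposition.

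\bigskip
{\bf Proof of Step 3.} Let $e$ be as in Step 2. On a good line each endpoint belongs to one chord only. So we may take for $\zeta$ in (\ref{count}) the midpoint of that chord, which gives
$$\int m(\gamma(s^+))\,d\pi=c\int\sum\frac{a+b}2\,dx'=\int m(\gamma(s^-))\,d\pi.$$
By (\ref{dis}),
$$\int\sum_\C\E\big[\big(m(\gamma(s^-))-m(\gamma(s^+))\big)\chi_{\{\alpha<\beta\}}\big]\,d\M'=0.$$
By Lemma \ref{corr} each term is nonnegative, and for $\M'$-almost every $(t,\gamma')$ all the corridors have constant midline. In particular $m(\gamma(0))=m(\gamma(1/2))$ for $\M$-almost every loop contained in $\Omega$.

Let $D$ be a component of $\Omega$. The density in Proposition \ref{FK} is positive on $D\times D$, so $m$ equals a constant $m_0$ almost everywhere in $D$. Distinct chords on one line have distinct midpoints. Hence almost every line of direction $e$ either misses $D$ or meets it in a single interval centered at $m_0$.

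Put the barycenter of $D$ at the origin. Then $m_0=0$, and $\chi_D$ is invariant in $L^1$ under the reflection in $e^\perp$. This holds for almost every $e$, hence for every $e$ by continuity. Thus $\chi_D$ is radial. It is also nonincreasing, since its sections are centered intervals. So $D$ coincides with an open ball $B$ up to a null set. As $D$ is open, $D\subset B$. A point of $B\setminus D$ would belong to $\partial D\subset\partial\Omega$ and have density one. Therefore $D=B$.

\bigskip
{\bf Proof of Step 4.} Let $D$ be a component, of radius $R$, and let $e$ be as in Step 2. The measures $\mu^\pm$ associated with $D$ come from the loops contained in $D$. They are the restrictions of those of $\Omega$ to the ends of the chords of $D$ on good lines. Proposition \ref{had} for $D$, together with (\ref{count}), gives
$$\delta J(D;\zeta e)=c\int_D\partial_e\zeta.$$
Comparing with (\ref{hadsmooth}), we find $Q(R)=c$.

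It remains to see that $Q$ is strictly increasing. For a ball $B$ of radius $R$ and $z\in\partial B$, Parseval's identity gives
$$Q(R)=\int_0^\infty t\int_B|\partial_{\vec n_z}p^B_{t/2}(z,y)|^2\,dy\,d\sigma(t).$$
Let $B'\supset B$ be a larger ball, tangent to $B$ at $z$. We have $0\leq p^B\leq p^{B'}$, and both kernels vanish at $z$. So $|\partial_{\vec n_z}p^B_{t/2}(z,y)|\leq|\partial_{\vec n_z}p^{B'}_{t/2}(z,y)|$ for $y\in B$. By Hopf's lemma the right hand side is positive for all $y\in B'$, in particular in $B'\setminus B$. Hence $Q$ is strictly increasing, and Theorem \ref{main} is proved.

\bigskip
We turn to the two results that were postponed.

\bigskip
\noindent{\em Proof of Proposition \ref{had}.} For small $|\eps|$, the map $I+\eps\zeta e$ is an increasing homeomorphism of each line of direction $e$. It sends the chords of $\Omega$ onto the chords of $\Omega_\eps$. For fixed $\gamma'$, it therefore gives a bijection between the corridors of $\Omega$ and those of $\Omega_\eps$. The corridor with barriers $a(s),b(s)$ corresponds to the one with barriers
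$$a_\eps(s)=a(s)+\eps\zeta(a(s),\gamma'(s)),\qquad b_\eps(s)=b(s)+\eps\zeta(b(s),\gamma'(s)).$$
Let $\alpha_\eps=\max(a_\eps-w)$, $\beta_\eps=\min(b_\eps-w)$ and $L_\eps=\beta_\eps-\alpha_\eps$. Then $L_\eps$ does not change under sliding, and $|L_\eps-L|\leq2|\eps|\,\|\zeta\|_\infty$. By Proposition \ref{FK} and (\ref{dis}),
\begin{equation}\label{touch}
J(\Omega_\eps)=\int\sum_\C\E\big[\max(L_\eps,0)\big]\,d\M'\geq\int L_\eps\,d\pi,
\end{equation}
with equality at $\eps=0$.

Suppose that $s^+$ is unique, and let $s_\eps$ be a time where $\beta_\eps$ is attained. Then
$$\eps\,\zeta(b(s_\eps),\gamma'(s_\eps))\leq\beta_\eps-\beta\leq\eps\,\zeta(P^+).$$
As $\eps\to0$ we have $b(s_\eps)-w(s_\eps)\to\beta$. Lower semicontinuity and uniqueness give $s_\eps\to s^+$, and then $b(s_\eps)\to b(s^+)$ because $w$ is continuous. So $\beta_\eps$ has derivative $\zeta(P^+)$ at $0$. Likewise $\alpha_\eps$ has derivative $\zeta(P^-)$.

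Since $\pi$ is finite, dominated convergence shows that the right hand side of (\ref{touch}) has derivative $\int(\zeta(P^+)-\zeta(P^-))\,d\pi$ at $0$. The left hand side is differentiable there by Proposition \ref{var}. Their difference has a minimum at $0$, so the two derivatives agree.

\bigskip
\noindent{\em Proof of Lemma \ref{corr}.} Uniqueness follows from a standard argument for Gaussian processes; compare \cite{KP}. Let $I,I'$ be disjoint closed arcs with rational ends, and let $h$ be smooth with $h=1$ on $I$ and $h=0$ on $I'$. The function $h-h(0)$ belongs to the Cameron--Martin space of $w$. So $w=Y(h-h(0))+w^\perp$, where $Y$ is a nondegenerate Gaussian variable independent of $w^\perp$. Each of the three quantities
$$\min_I(b-w)-\min_{I'}(b-w),\qquad\max_I(a-w)-\max_{I'}(a-w),$$
$$\min_I(b-w)-\max_{I'}(a-w)$$
equals $-Y$ plus a function of $w^\perp$. Almost surely, then, none of them vanishes for any pair $I,I'$. The first two give the uniqueness of $s^+$ and $s^-$. If $\alpha=\beta$, then $s^+\neq s^-$ because $a<b$, and the third quantity vanishes for some pair. So $\alpha\neq\beta$ almost surely.

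Let $\mathcal D$ be the expectation in the statement. It is zero if $m$ is constant. We assume that $m(s_1)\neq m(s_2)$ for some $s_1,s_2$, and prove that $\mathcal D>0$.

Let $\nu$ be the image of $dx\,d\mathbb P$ under $(x,w)\mapsto x+w$. It gives positive mass to every nonempty open subset of $C(\T)$. For $0\leq\tau\leq2$ set
$$\C_\tau=\{\xi\in C(\T):\ a-\tau m<\xi<b-\tau m\},\qquad g(\tau)=\nu(\C_\tau).$$
The function $b-\tau m=(1-\frac\tau2)b-\frac\tau2a$ is lower semicontinuous, and similarly $a-\tau m$ is upper semicontinuous. So $\C_\tau$ is open. Also $\C_0=\C$, $\C_2=-\C$ and $0<g(0)<\infty$. Keeping only the upper constraint at $s^+$ and the lower constraint at $s^-$, we get
$$g(\tau)\leq\E\big[\big(\beta-\alpha+\tau(m(s^-)-m(s^+))\big)^+\big].$$
Since $\alpha\neq\beta$ almost surely, dominated convergence gives
\begin{equation}\label{gup}
g(\tau)\leq g(0)+\tau\mathcal D+o(\tau)\qquad\mbox{as }\tau\to0^+.
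\end{equation}

For a lower bound, let now $Y=w(s_1)-w(s_2)$. It is a centered Gaussian variable, with variance $v>0$ and density $\varphi$. Write $w=Yh+w^\perp$, where $h\in C(\T)$ is deterministic and $w^\perp$ is a centered Gaussian process independent of $Y$. Then $h(s_1)-h(s_2)=1$ and $w^\perp(s_1)=w^\perp(s_2)$. Define
$$f_\tau(y)=\int_\R\mathbb P(x+yh+w^\perp\in\C_\tau)\,dx,\qquad\mbox{so that}\qquad g(\tau)=\int f_\tau\varphi.$$
The constraints are affine in $(\tau,y,x,w^\perp)$. By Proposition \ref{PB}, $f_\tau(y)$ is log-concave in $(\tau,y)$, and $g$ is log-concave. By symmetry, $f_2(y)=f_0(-y)$.

The function $f_0$ vanishes outside the interval
$$(y_-,y_+)=\big(a(s_1)-b(s_2),\ b(s_1)-a(s_2)\big).$$
We check that it is positive inside. By semicontinuity, any constant in $(a(s_i),b(s_i))$ stays between the barriers near $s_i$. Interpolating an element of $\C$ with such constants near $s_1$ and $s_2$, we see that $\xi(s_1)-\xi(s_2)$ takes every value in $(y_-,y_+)$ as $\xi$ ranges over $\C$. Since $\nu$ charges open sets, $f_0$ has positive integral over every subinterval. Being log-concave, it is positive and continuous on $(y_-,y_+)$.

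We now use the one-dimensional transport proof of the Pr\'ekopa--Leindler inequality. Let $q=f_0\varphi$, and let $y:(0,1)\to(y_-,y_+)$ be the increasing $C^1$ bijection with $q(y(u))y'(u)=g(0)$. Put $z(u)=-y(1-u)$, so that $q(-z(u))z'(u)=g(0)$. We have
$$f_1\Big(\frac{y+z}2\Big)\geq\sqrt{f_0(y)f_0(-z)},\qquad\varphi\Big(\frac{y+z}2\Big)=\sqrt{\varphi(y)\varphi(-z)}\ \exp\frac{(y-z)^2}{8v},$$
and $(y'+z')/2\geq\sqrt{y'z'}$. Therefore
$$g(1)\geq\int_0^1(f_1\varphi)\Big(\frac{y+z}2\Big)\frac{y'+z'}2\,du\geq g(0)\int_0^1\exp\frac{(y-z)^2}{8v}\,du.$$
As $u\to1$, $y(u)-z(u)$ tends to $y_++y_-=2(m(s_1)-m(s_2))$, which is not zero. Hence $g(1)>g(0)$.

Finally, log-concavity gives $g(\tau)\geq g(0)^{1-\tau}g(1)^\tau$ for $0\leq\tau\leq1$. Together with (\ref{gup}), this yields
$$\mathcal D\geq g(0)\log\frac{g(1)}{g(0)}>0,$$
and the lemma is proved.

\end{document}
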